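\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide,dsfont}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\kz}{\mathbb{C}}
\newcommand{\gz}{\mathbb{Z}}
\newcommand{\eins}{\mathds{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lmp}{\lambda^+_{\min}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\arth}{artanh}
\DeclareMathOperator{\erfc}{erfc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
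\newtheorem{rem}[theorem]{Remark}

\title{\bf The trace formula for quantum graphs\\ with arbitrary edge lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the periodic orbit trace formula for every self adjoint Laplacian on a
compact metric graph, without the lower bounds on the edge lengths required by
Bolte and Endres. Their identity acquires an integer correction and extends to
test functions of bounded variation. A second version, which includes the
negative eigenvalues, converges absolutely for all edge lengths. We find the
optimal strip of analyticity for its test functions and deduce a trace formula
for the heat kernel. For the original orbit sum, absolute convergence can fail
when the edges are short, and we determine the sharp threshold.
\end{abstract}

\section{Introduction}

The Laplace spectrum of a compact metric graph is tied to the periodic orbits
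of the graph by an exact identity. Roth \cite{Rot83} found it for the heat
kernel with Kirchhoff conditions. Kottos and Smilansky \cite{KS99} derived it
for the spectral density and made it a basic tool of quantum chaos. The theory
is well developed for non-Robin boundary conditions, which do not mix the values
of a function with those of its derivative. In that case Kostrykin, Potthoff and
Schrader \cite{KPS07} treated the heat kernel, Winn \cite{Win08} obtained a
conditionally convergent formula for a wide class of test functions, and
Fulling, Kuchment and Wilson \cite{FKW07} identified the constant term as an
index. Recent accounts are \cite{Kur24,BG26}.

Under Robin conditions the scattering matrix depends on the wave number $k$ and
has poles, and the Laplacian may have negative eigenvalues. The general result
here is due to Bolte and Endres \cite{BE09}. Let $E$ be the number of edges,
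$l_{\min}$ the shortest edge length, $L$ the matrix of Robin couplings and $\lmp$
its smallest positive eigenvalue ($\lmp=\infty$ if there is none). Their
Theorem~5.3 is a trace formula for test functions holomorphic in a strip, under
the hypothesis
\begin{equation}\label{BE1}
 l_{\min}>2/\lmp .
\end{equation}
Their Theorems~5.4 and~5.5 give absolute convergence of the orbit sum and a
formula for the heat kernel, provided that
\begin{equation}\label{BE2}
 l_{\min}>\frac1\kappa\log(2E)+\frac2\kappa\arth\frac{\kappa}{\lmp}
\end{equation}
for some $\kappa\in(0,\lmp)$ within the strip. Both conditions exclude weak
attractive couplings, and the second deteriorates as the graph grows. Bolte,
Egger and Steiner \cite{BES15} later evaluated the constant in this formula and
examined the role of \eqref{BE1} at $k=0$. Small time expansions of the heat
trace \cite{BER15} and a trace formula for large wave numbers \cite{RS12} are
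available even with edge potentials. We know of no exact periodic orbit formula
that covers the whole spectrum of every self adjoint Laplacian.

Here we prove such formulae and determine when they converge absolutely.
Theorem~\ref{thmA} removes \eqref{BE1} and admits all even, integrable test
functions of bounded variation. It contains a new term, the number of positive
eigenvalues of $L$ minus the number of negative Laplace eigenvalues. The identity
of \cite{BE09} is valid exactly when this integer vanishes. In Theorem~\ref{thmB}
each orbit contribution is integrated along a line above the poles of the
scattering matrix. The resulting formula converges absolutely for all edge
lengths, and we obtain the exact width of the strip that this requires. This
width is a rigorous form of the `entropy barrier' discussed in \cite{KS99}.
One may ask whether \eqref{BE2} can be dropped without moving the contour.
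Theorem~\ref{thmC} shows that it cannot, even for Gaussians, and replaces
\eqref{BE2} by a sharp condition. If all edge lengths are scaled by a common
factor, the theorem decides absolute convergence for every value of that factor
except one critical value.

Section~\ref{sec2} fixes notation. In Section~\ref{sec3} we study the spectral
radius of the matrix of absolute values of the scattering amplitudes, which
governs all questions of convergence. Section~\ref{sec4} contains an exact
formula for the eigenvalue counting function. The trace formulae are proved in
Section~\ref{sec5} and discussed in Section~\ref{sec6}.

\section{Preliminaries}\label{sec2}

\subsection{Metric graphs}

Let $\Gamma$ be a finite metric graph with edges $[0,l_e]$, $e=1,\dots,E$, and
total length $\cL=\sum_el_e$. We label the end $x=0$ of the edge $e$ by $e$ and
the end $x=l_e$ by $e+E$. The end opposite to $j$ is $\bar\jmath$. We also use
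$j$ for the directed edge that starts at the end $j$, and write $l_j$ for its
length. Put $D=\mathrm{diag}(l_1,\dots,l_{2E})$.

\subsection{Quantum graphs}

For $f\in\bigoplus_eH^2(0,l_e)$ let $f_{bv},f'_{bv}\in\kz^{2E}$ be the vectors
of boundary values and of inward derivatives. By \cite{Kuc04}, the self adjoint
realisations of $-\Delta=-\ud^2/\ud x^2$ are given by the conditions
\begin{equation}\label{bc}
 (P+L)f_{bv}+Qf'_{bv}=0 ,
\end{equation}
where $P$ is an orthogonal projector, $Q=\eins-P$, and $L=QLQ$ is self adjoint.
Each realisation has a discrete spectrum that is bounded from below. We fix one,
and we do not assume that \eqref{bc} is local.

The non-zero eigenvalues of $L$ are $\lambda_1,\dots,\lambda_d$, and $d_+$ of
them are positive. We set $\nu=\dim(\ran Q\cap\ker L)$. The Laplace eigenvalues
are written $k_n^2$, with $k_n\in[0,\infty)\cup\ui(0,\infty)$. Of these, $n_-$
are negative and $g_0$ are zero. All eigenvalues are repeated according to
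multiplicity.

\section{The S-matrix}\label{sec3}

The S-matrix is $S(k)=-(P+L+\ui kQ)^{-1}(P+L-\ui kQ)$. It acts as $-1$ on
$\ran P$, as $+1$ on $\ran Q\cap\ker L$, and as
$(k+\ui\lambda_\alpha)/(k-\ui\lambda_\alpha)$ on the eigenspace of
$\lambda_\alpha$. Hence it is rational with simple poles, it is unitary on
$\rz$, and $S(-k)=S(k)^{-1}$. Its values at $0$ and $\infty$ satisfy
\begin{equation}\label{trS}
 \tfrac14\tr S_0=\tfrac12(\nu-E),\qquad \tfrac14\tr S_\infty=\tfrac12(\nu+d-E).
\end{equation}
Let $T(k)$ be the matrix whose only non-zero entries are
$T_{\bar\jmath j}=\ue^{\ui kl_j}$, and set
\[
 U(k)=S(k)T(k),\qquad U_{ij}(k)=S_{i\bar\jmath}(k)\,\ue^{\ui kl_j},\qquad
 F(k)=\det(\eins-U(k)).
\]
Let $K(k)=L(L^2+k^2)^{-1}$, understood as zero on $\ker L$. Then
\begin{equation}\label{Uder}
 U'U^{-1}=-2\ui K+\ui\,UDU^{-1},\qquad S-S^{-1}=4\ui kK .
\end{equation}

A pair $(i,j)$ is a \emph{transition} if $U_{ij}\not\equiv0$. A \emph{periodic
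orbit} $p$ of topological length $n$ is a sequence $(j_1,\dots,j_n)$, taken up
to cyclic shifts, in which every $(j_{s+1},j_s)$ is a transition; here
$j_{n+1}=j_1$. These orbits form the set $\cP_n$, and $\cP=\bigcup_n\cP_n$. The
orbit $p$ has length $l_p=\sum_sl_{j_s}$ and is the $m_p$-fold repetition of a
primitive orbit. We put
\begin{equation}\label{ap}
 a_p(k)=\prod_{s=1}^nU_{j_{s+1}j_s}(k),\qquad\text{so that}\qquad
 \frac1n\tr U^n=\sum_{p\in\cP_n}\frac{a_p}{m_p}.
\end{equation}
Each $a_p$ is $\ue^{\ui kl_p}$ times a rational function that is bounded at
infinity.

For real $k$ the matrix $(|U_{ij}|^2)$ is doubly stochastic, and every such
matrix is a direct sum of irreducible ones. The directed edges therefore split
into \emph{blocks} $C$, with $U=\bigoplus_CU_C$, such that the transitions
connect each block strongly. We write $\cP_n(C)$ for the orbits in $C$. A block
is \emph{branching} if some row of $U_C$ contains at least two transitions.
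Otherwise it carries just one primitive orbit.

A pole of some $a_p$ is called \emph{active}. Let $\Pi_C$ be the set of active
poles, for orbits in $C$, that lie in the open upper half plane $\kz_+$. Let $Z$
be the finite set of zeros and poles of those entries of $S$ that do not vanish
identically. The blocks and the sets $\Pi_C$ and $Z$ do not depend on the edge
lengths.

\begin{defn}
Let $M_C(k)=(|U_{ij}(k)|)_{i,j\in C}$. We denote its spectral radius by
$\rho_C(k)$, and put $\rho=\max_C\rho_C$.
\end{defn}

In analogy with \eqref{ap} we have
\begin{equation}\label{major}
 \sum_{p\in\cP_n(C)}\frac{|a_p|}{m_p}=\frac1n\tr M_C^n\le\frac{|C|}{n}\,\rho_C^n .
\end{equation}

\begin{lemma}\label{lemrho}
\begin{enumerate}
\item $\rho_C$ extends to a continuous map $\kz\to[0,\infty]$ that is infinite
exactly at the active poles of $C$. On $\kz\setminus Z$ it is a positive, simple
eigenvalue of $M_C$, it is real analytic, and $\log\rho_C$ is subharmonic.
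\item Uniformly in $\re k$, $\rho_C\to0$ as $\im k\to+\infty$ and
$\rho_C\to\infty$ as $\im k\to-\infty$. There is $R>0$ such that
\begin{equation}\label{mono}
 \rho_C(k+\ui s)\le\ue^{-sl_{\min}/2}\rho_C(k)\qquad
 \text{for }|\re k|\ge R,\ s\ge0 .
\end{equation}
\item For real $k$ one has $\rho_C(k)\ge1$, with equality if and only if every
row of $U_C(k)$ has a single non-zero entry.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The coefficients of the characteristic polynomial of $M_C$ are polynomials in
the $|a_p|$, and $\rho_C^n\ge|a_p|$ for $p\in\cP_n(C)$. This gives the first
claim. Off $Z$ the matrix $M_C$ is irreducible and real analytic, so the
Perron--Frobenius theorem applies. For subharmonicity we argue as in
\cite{Ves68}. The sum of the entries of $M_C^n$ is a sum of moduli of holomorphic
functions, so its logarithm is subharmonic. Divided by $n$, this logarithm
decreases to $\log\rho_C$ as $n$ runs through the powers of two.

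2. The limits follow from $\|U^{-1}\|^{-1}\le\rho_C\le2E\|U\|$, because
$S^{\pm1}$ are bounded for large $|k|$. The logarithmic derivative of a non-zero
rational function is $O(1/|k|)$. Hence, for large $|k|$, the derivative of each
$\log|U_{ij}|$ with respect to $\im k$ is at most $-l_{\min}/2$. Monotonicity of
the spectral radius gives \eqref{mono}.

3. $M_C(k)$ dominates the doubly stochastic matrix $(|U_{ij}|^2)_{i,j\in C}$ and
has the same pattern of zeros. Apply the Perron--Frobenius theorem to each
irreducible summand. It gives $\rho_C\ge1$, with equality if and only if the two
matrices coincide, that is, if all entries are $0$ or $1$.
\end{proof}

By part 2, for every $\varrho>0$ one component of $\{\rho_C>\varrho\}$ contains
a half plane $\im k<-\mathrm{const}$. We call it $\Omega_C(\varrho)$. The next
lemma shows that \eqref{major} loses nothing on an exponential scale.

\begin{lemma}\label{lemdiv}
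For a dense set of points $w$ in $\{\rho_C>1\}\setminus Z$,
\begin{equation}\label{div}
 \sum_{n\ge1}\sum_{p\in\cP_n(C)}\frac{|a_p'(w)|}{m_p}=\infty .
\end{equation}
\end{lemma}

\begin{proof}
The function $\rho_C$ is real analytic and non-constant on the connected set
$\kz\setminus Z$, so its gradient is non-zero on a dense set. Let $w$ be such a
point with $\rho_C(w)>1$, and let $\partial$ be the derivative at $w$ in a unit
direction with $\partial\rho_C\ne0$. For small $\tau$,
\[
 \sum_{n\ge1}\frac{\tau^n}{n}\,\partial\tr M_C^n=-\partial\log\det(\eins-\tau M_C).
\]
Since $\rho_C$ is a simple eigenvalue, the right-hand side equals
$\tau\,\partial\rho_C/(1-\tau\rho_C)$ plus a function regular at
$\tau=1/\rho_C(w)<1$. The coefficients on the left are therefore unbounded. By
\eqref{major}, the modulus of the $n$-th one is at most
$\sum_{p\in\cP_n(C)}|a_p'(w)|/m_p$.
\end{proof}

Real points with $\rho_C=1$ do occur in branching blocks; for $\delta$-couplings
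at all vertices, $k=0$ is one. We need to know that they do not disconnect
$\{\rho_C>1\}$.

\begin{lemma}\label{lemreal}
Let $C$ be branching. Then $\rho_C(k_0)=1$ for only finitely many real $k_0$.
For each of them there are $c\in\rz$ and $g>0$ such that
\begin{equation}\label{cone}
 \log\rho_C(k)\ge c\,\im k+g\,|k-k_0|\qquad\text{near }k_0 .
\end{equation}
All other real points belong to $\Omega_C(1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemrho}, such a point $k_0$ lies in $Z$, and there is a
permutation $\pi$ of $C$ with $|U_{j\pi(j)}(k_0)|=1$ for all $j\in C$. The
matrix $G=U'(k_0)U(k_0)^{-1}$ is skew-Hermitian and block diagonal. We claim that
its block $G_C$ is not diagonal.

Suppose that it is. The $C$-block of $UDU^{-1}$ is diagonal at $k_0$. So by
\eqref{Uder} each basis vector $e_j$, $j\in C$, is an eigenvector of $K(k_0)$.
If $k_0=0$ or $K(k_0)e_j=0$, it follows at once that $e_j$ is an eigenvector of
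$L$. Otherwise $\im S_{jj}(k_0)\ne0$, again by \eqref{Uder}. The $j$-th row of
the unitary matrix $S(k_0)$ has only one non-zero entry, so $e_j$ is an
eigenvector of $S(k_0)$ with non-real eigenvalue. As
$\lambda\mapsto(k_0+\ui\lambda)/(k_0-\ui\lambda)$ is injective, $e_j$ is an
eigenvector of $L$ in this case too. Now $S(k)S(k_0)^{-1}$ is a function of $L$.
Hence, for $j\in C$, the $j$-th row of $S(k)$ is a multiple of that of $S(k_0)$.
Then $C$ is not branching, a contradiction.

Choose $a\ne b$ in $C$ with $g_1=|G_{ab}|=|G_{ba}|>0$. Let $\delta=|k-k_0|>0$ be
small and write $M=M_C(k)$. From $U'(k_0)=GU(k_0)$ we see that $M_{a\pi(b)}$ and
$M_{b\pi(a)}$ are both $g_1\delta+O(\delta^2)$. Let $v>0$ be the Perron vector
of $M$. Multiply the equations $\rho_Cv_j=(Mv)_j$, keeping only the entries
$(j,\pi(j))$ and the two entries just mentioned. This gives
\[
 \rho_C^{|C|}\ge
 \Bigl(1+\frac{M_{a\pi(b)}v_{\pi(b)}}{M_{a\pi(a)}v_{\pi(a)}}\Bigr)
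 \Bigl(1+\frac{M_{b\pi(a)}v_{\pi(a)}}{M_{b\pi(b)}v_{\pi(b)}}\Bigr)
 \prod_jM_{j\pi(j)}
 \ge\bigl(1+2g_1\delta+O(\delta^2)\bigr)\prod_jM_{j\pi(j)},
\]
where we used $(1+x)(1+y)\ge1+2\sqrt{xy}$. The logarithm of the last product is
smooth near $k_0$, vanishes at $k_0$, and is non-positive on $\rz$. It is
therefore a multiple of $\im k$ up to $O(\delta^2)$. This proves \eqref{cone}.

By \eqref{cone}, $\rho_C>1$ on a small semicircle around $k_0$ on which
$c\,\im k\ge0$. So all real points with $\rho_C>1$ lie in one component of
$\{\rho_C>1\}$. By \eqref{mono} this component is $\Omega_C(1)$.
\end{proof}

\section{The spectrum of the Laplacian}\label{sec4}

\subsection{The secular equation}

Let $\mu=k^2$. On each edge, write the solutions of $-f''=\mu f$ in the basis
$\cos kx$, $k^{-1}\sin kx$. Let $\mathsf M(\mu)$ be the matrix that maps the $2E$
coefficients to the left-hand side of \eqref{bc}. Then $\Xi=\det\mathsf M$ is an
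entire function of $\mu$ of order at most $1/2$. The following facts are
standard (compare \cite{KS06}), but we need the exact orders of the zeros.

\begin{lemma}\label{lemXi}
The zeros of $\Xi$, counted with their orders, are the Laplace eigenvalues. There
is a constant $c\neq0$ such that
\begin{equation}\label{Xi}
 \Xi(k^2)=c\,k^{\nu-E}\,\ue^{-\ui k\cL}\,F(k)\prod_{\alpha=1}^d(k-\ui\lambda_\alpha).
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $\mathsf M(\mu_0)$ is isomorphic to the eigenspace of $\mu_0$. Its
dimension equals the order of the zero of $\Xi$, unless there are $c_0\ne0$ and
$c_1$ with $\mathsf M(\mu_0)c_0=0$ and
$\mathsf M(\mu_0)c_1+\mathsf M'(\mu_0)c_0=0$. In that case let $f_\mu$ be the
solution with coefficients $c_0+(\mu-\mu_0)c_1$. Then
$u=\partial_\mu f_\mu|_{\mu_0}$ satisfies \eqref{bc}, and $(-\Delta-\mu_0)u$ is
the eigenfunction $f_{\mu_0}\ne0$. This contradicts self adjointness.

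For $k\ne0$ write instead
\begin{equation}\label{wave}
 f_e(x)=v_e\,\ue^{\ui kx}+v_{e+E}\,\ue^{\ui k(l_e-x)} .
\end{equation}
On the edge $e$ this change of basis has determinant $-2\ui k\,\ue^{\ui kl_e}$.
We have $f_{bv}=(\eins+T)v$ and $f'_{bv}=\ui k(\eins-T)v$. So the left-hand side
of \eqref{bc} is $(P+L+\ui kQ)(\eins-U)v$. Finally,
$\det(P+L+\ui kQ)=(\ui k)^\nu\prod_\alpha(\lambda_\alpha+\ui k)$.
\end{proof}

Let $N$ be the order of $F$ at $k=0$. Comparing orders in \eqref{Xi} recovers
the identity
\begin{equation}\label{BES}
 g_0-\tfrac12N=\tfrac14\tr S_0
\end{equation}
of Bolte, Egger and Steiner \cite{BES15}.

By analytic perturbation theory \cite[Ch.~II]{Kat76}, each unitary family
$U_C(k)$, $k\in\rz$, has real analytic eigenphases and real analytic orthonormal
eigenvectors. Let $\theta_1,\dots,\theta_{2E}$ be the eigenphases of all blocks.
If $\theta$ is one of them and $v$ is its normalised eigenvector, then
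\eqref{Uder} gives, as in \cite[Lemma~4.5]{BE09},
\begin{equation}\label{thetader}
 \theta'(k)=\langle v,(D-2K(k))v\rangle .
\end{equation}
Thus $\theta'$ is bounded, and $\theta'\ge l_{\min}/2$ for large $|k|$.
Condition \eqref{BE1} is used in \cite{BE09} to make $\theta'$ positive
everywhere. Without it the eigenphases can decrease. However, they cannot do so
at a positive Laplace eigenvalue. The reason is an identity of the kind that
relates time delay to dwell time in scattering theory \cite{Smi60}.

\begin{lemma}\label{lempos}
Let $k>0$ and $\theta(k)\in2\pi\gz$, and let $f$ be the Laplace eigenfunction
\eqref{wave} built from $v$. Then $\theta'(k)=\|f\|^2>0$.
\end{lemma}

\begin{proof}
Integrating $|f_e|^2$ over the edges yields
\[
 \|f\|^2=\langle v,Dv\rangle+\sum_e2\re(\bar v_ev_{e+E})\frac{\sin kl_e}{k}
 =\langle v,Dv\rangle+\frac1k\im\langle v,Tv\rangle .
\]
Since $STv=v$, we have $Tv=S^*v$. By \eqref{Uder},
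$\im\langle v,S^*v\rangle=-2k\langle v,Kv\rangle$. Now use \eqref{thetader}.
\end{proof}

\subsection{The counting function}

For $k>0$ let $\cN(k)$ be the number of Laplace eigenvalues below $k^2$,
negative ones included, plus half the multiplicity of $k^2$. We use the sawtooth
function
\[
 \psi(\theta)=\sum_{n\ge1}\frac{\sin n\theta}{\pi n}.
\]
It has slope $-1/2\pi$, and it jumps by $+1$ at the points of $2\pi\gz$, where it
takes the mean value. The partial sums of the series are uniformly bounded. A
counting formula of the following type goes back to \cite{KS99}. What matters for
us is that it holds for all $k>0$ and all edge lengths, with an explicit
constant.

\begin{prop}\label{propN}
For every $k>0$,
\begin{equation}\label{count}
 \cN(k)=\frac{\cL k}{\pi}+\frac14\tr S_\infty
 +\frac1\pi\sum_{\alpha=1}^d\arctan\frac{\lambda_\alpha}{k}
 +\sum_{j=1}^{2E}\psi(\theta_j(k)).
\end{equation}
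\end{prop}

\begin{proof}
The multiplicity of $k^2$ is the number of $j$ with $\theta_j(k)\in2\pi\gz$. By
Lemma~\ref{lempos}, each corresponding $\psi(\theta_j)$ jumps by $+1$ at $k$. So
$\cN-\sum_j\psi(\theta_j)$ is continuous on $(0,\infty)$. Between the jumps its
derivative is
\[
 \frac1{2\pi}\sum_j\theta_j'=\frac1{2\pi}\tr(D-2K)
 =\frac\cL\pi-\frac1\pi\sum_\alpha\frac{\lambda_\alpha}{\lambda_\alpha^2+k^2}.
\]
Hence it suffices to verify \eqref{count} at one point.

Choose $x>0$ such that $x^2>2\|L\|/l_{\min}$ and $x^2$ is not an eigenvalue. For
$k=x+\ui\kappa$ with $\kappa>0$,
\[
 \Bigl|\frac{k+\ui\lambda}{k-\ui\lambda}\Bigr|^2
 =1+\frac{4\kappa\lambda}{x^2+(\kappa-\lambda)^2}\le\ue^{4\kappa|\lambda|/x^2},
 \qquad\|T(k)\|=\ue^{-\kappa l_{\min}},
\]
so that $\|U(k)\|<1$. We follow the arguments of both sides of \eqref{Xi} along
the polygon from $\ui\kappa_0$ through $x+\ui\kappa_0$ to $x$, and let
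$\kappa_0\to\infty$.

Along this path $k^2$ moves through $\kz_+$ from a point below the spectrum to
$x^2$. By the Hadamard product for $\Xi$, the argument of $\Xi(k^2)$ changes by
$-\pi\cN(x)$. On the right-hand side, the arguments of $k^{\nu-E}$,
$\ue^{-\ui k\cL}$ and $k-\ui\lambda_\alpha$ change by $-(\nu-E)\pi/2$, $-x\cL$
and $-\pi/2-\arctan(\lambda_\alpha/x)$, respectively. Since $\|U\|<1$ before the
end point, and $1$ is not an eigenvalue of $U(x)$, a continuous logarithm of $F$
is given by the principal branch of $\tr\log(\eins-U)$. So $\arg F$ changes by
$-\pi\sum_j\psi(\theta_j(x))$. Together with \eqref{trS} this proves
\eqref{count} at $x$.
\end{proof}

In particular, the number of $k_n$ in an interval of unit length is uniformly
bounded.

\section{The trace formula}\label{sec5}

We use the test function spaces of \cite{BE09}, and a larger one.

\begin{defn}
For $r\ge0$, the space $H_r$ consists of the even functions $h$ that, for some
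$\delta,\eta>0$, are holomorphic and $O((1+|k|)^{-1-\eta})$ in the strip
$|\im k|<r+\delta$. The space $\mathcal B$ consists of the even, integrable
functions of bounded variation on $\rz$ with $h(k)=\frac12(h(k+)+h(k-))$ for all
$k$.
\end{defn}

For $h\in H_r$, Cauchy's estimate gives the same decay for $h'$ in every smaller
strip. Hence $H_r\subset\mathcal B$. We write
\[
 W(h)=\frac{\cL}{2\pi}\int_\rz h\,\ud k
 -\frac1{2\pi}\sum_{\alpha=1}^d\int_\rz\frac{\lambda_\alpha\,h(k)}{\lambda_\alpha^2+k^2}\,\ud k
\]
for the smooth part of the trace formula. The contribution of a periodic orbit is
\begin{equation}\label{Ip}
 I_p(h)=\frac1{2\pi\ui\,m_p}\int_\rz a_p'\,h\,\ud k
 =-\frac1{2\pi\ui\,m_p}\int_\rz a_p\,\ud h .
\end{equation}
In \cite{BE09} the term of $p$ is written as the mean of \eqref{Ip} for $p$ and
for the reversed orbit. This does not affect the sum over $\cP_n$. If $P$ and
$L$ are real, it does not affect the individual terms either, because $S$ is
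then symmetric.

\subsection{The trace formula for all edge lengths}

\begin{theorem}\label{thmA}
Let $-\Delta$ be any self adjoint Laplacian on a compact metric graph, and let
$h\in\mathcal B$. Then
\begin{equation}\label{TF1}
 \sum_{k_n^2\ge0}h(k_n)=W(h)+\bigl(\tfrac14\tr S_0+d_+-n_-\bigr)h(0)
 +\sum_{n=1}^\infty\ \sum_{p\in\cP_n}I_p(h).
\end{equation}
The left-hand side converges absolutely, and the series over $n$ converges. This
series converges absolutely if $h$ is locally Lipschitz with
$\sum_{m\in\gz}\|h'\|_{L^\infty(m,m+1)}<\infty$, and in particular if $h\in H_0$.
\end{theorem}

\begin{proof}
The left-hand side converges absolutely because
$\sum_m\sup_{[m,m+1]}|h|<\infty$. Put $\Psi=\sum_j\psi(\theta_j)$. This function
is bounded and locally of bounded variation. By \eqref{count} and \eqref{trS},
\[
 \Psi(0+)=n_-+g_0-\tfrac14\tr S_0-d_+ .
\]
We integrate $h$ over $(0,\infty)$ against the derivative of \eqref{count}. Both
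$h$ and $\Psi$ take their mean values at jumps, so we may integrate by parts.
Since $h(0+)=h(0)$ and $h$ vanishes at infinity,
\[
 \sum_{k_n>0}h(k_n)=W(h)-\Psi(0+)h(0)-\int_{(0,\infty)}\Psi\,\ud h .
\]
The series $\Psi=\sum_n(\pi n)^{-1}\im\tr U^n$ converges boundedly at every
point, and $\ud h$ is a finite measure. We can therefore integrate term by term.
For real $k$ we have $\tr U(-k)^n=\overline{\tr U(k)^n}$, and $h$ is even. Hence
\[
 -\frac1{\pi n}\int_{(0,\infty)}\im\tr U^n\,\ud h
 =-\frac1{2\pi\ui n}\int_\rz\tr U^n\,\ud h=\sum_{p\in\cP_n}I_p(h).
\]
Adding $g_0h(0)$ gives \eqref{TF1}.

For the last claim it suffices to prove, for each eigenphase $\theta$ and
uniformly in $m$, that
\begin{equation}\label{HY}
 \sum_{n\ge1}\frac1n\Bigl|\int_m^{m+1}\ue^{\ui n\theta}h'\,\ud k\Bigr|
 \le\mathrm{const}\,\|h'\|_{L^\infty(m,m+1)} .
\end{equation}
The analytic function $\theta'$ is bounded and is at least $l_{\min}/2$ for large
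$|k|$. It thus has finitely many zeros, each of finite order. So there is
$q\in(1,2]$ with $\sup_m\int_m^{m+1}|\theta'|^{1-q}\,\ud k<\infty$. Split
$[m,m+1]$ into a bounded number of intervals $J$ on which $\theta$ is monotone
and varies by less than $2\pi$. With $\theta$ as the variable of integration, the
integrals over $J$ become Fourier coefficients of $h'/\theta'$. Moreover,
\[
 \|h'/\theta'\|_{L^q(\ud\theta)}^q=\int_J|h'|^q\,|\theta'|^{1-q}\,\ud k .
\]
The Hausdorff--Young and H\"older inequalities now give \eqref{HY}.
\end{proof}

\begin{rem}\label{remexact}
The identity in \cite[Theorem~5.3]{BE09} is \eqref{TF1} with $g_0-N/2$ as the
coefficient of $h(0)$. By \eqref{BES}, it holds for all test functions if and
only if $n_-=d_+$. One always has $n_-\le d_+$ \cite{KS06}, and $n_-$ can be
computed from a finite matrix \cite{BL10}. The correction does occur. For an
interval of length $l$ with $P=0$ and $L=\lambda\eins$, $\lambda>0$, the negative
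eigenvalues $-\kappa^2$ solve $\kappa\tanh(\kappa l/2)=\lambda$ or
$\kappa\coth(\kappa l/2)=\lambda$. Thus $d_+-n_-=1$ whenever $l\le2/\lambda$.
\end{rem}

\subsection{An absolutely convergent trace formula}

Define
\begin{equation}\label{rstar}
 r_*=\sup\{\im k;\ \rho(k)>1\}.
\end{equation}
By Lemma~\ref{lemrho}, $0\le r_*<\infty$, and all active poles lie strictly below
the line $\im k=r_*$. Suppose that a line $\rz+\ui\beta$ lies above all active
poles and inside the strip of $h$. We then put
\[
 I_p^+(h)=\frac1{2\pi\ui\,m_p}\int_{\rz+\ui\beta}a_p'\,h\,\ud k
 =-\frac1{2\pi\ui\,m_p}\int_{\rz+\ui\beta}a_p\,h'\,\ud k .
\]
This does not depend on $\beta$, and $I_p^+=I_p$ if $d_+=0$.

\begin{theorem}\label{thmB}
Let $-\Delta$ be any self adjoint Laplacian on a compact metric graph, and let
$h\in H_r$ with $r\ge r_*$. Then
\begin{equation}\label{TF2}
 \sum_nh(k_n)=W(h)+\tfrac14\tr S_0\;h(0)+\sum_{\lambda_\alpha>0}h(\ui\lambda_\alpha)
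 +\sum_{p\in\cP}I_p^+(h),
\end{equation}
where the left-hand side runs over all eigenvalues and every sum converges
absolutely. The terms with $\im k_n>r_*$ cancel those with $\lambda_\alpha>r_*$,
so they may be omitted on both sides.

The bound $r_*$ is optimal. For every $0\le r<r_*$ there is $h\in H_r$ for which
all $I_p^+(h)$ are defined and $\sum_p|I_p^+(h)|=\infty$.
\end{theorem}

\begin{proof}
For non-empty $\cP_n$ let $\ell_n=\min_{p\in\cP_n}l_p\ge nl_{\min}$. The function
\[
 \sum_{p\in\cP_n}\frac1{m_p}\bigl|a_p(k)\,\ue^{-\ui\ell_n(k-\ui r_*)}\bigr|
\]
is subharmonic and bounded in the half plane $\im k\ge r_*$. On the boundary
$\rho\le1$, so there it is at most $2E/n$ by \eqref{major}. The
Phragm\'en--Lindel\"of principle gives
\begin{equation}\label{PL}
 \sum_{p\in\cP_n}\frac{|a_p(k)|}{m_p}\le\frac{2E}{n}\,\ue^{-\ell_n(\im k-r_*)},
 \qquad\im k\ge r_* .
\end{equation}
This proves that $\sum_pI_p^+(h)$ converges absolutely. It also shows that the
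identity $F=\exp(-\sum_pa_p/m_p)$, valid for large $\im k$, extends to
$\im k>r_*$. So $F$ has neither zeros nor poles there, and the cancellation
asserted in the theorem follows from \eqref{Xi}.

The Hadamard product for $\Xi$ and \eqref{Xi} give
\begin{equation}\label{logder}
 \sum_n\frac{2k}{k^2-k_n^2}=-\ui\cL+\frac{\nu-E}{k}
 +\sum_\alpha\frac1{k-\ui\lambda_\alpha}+\frac{F'}{F}(k).
\end{equation}
Choose $\beta>r_*$ inside the strip of $h$, with $\ui\beta$ different from all
$k_n$ and $\ui\lambda_\alpha$. Multiply \eqref{logder} by $-h/2\pi\ui$ and
integrate along $\rz+\ui\beta$. On this line the sum of the moduli of the terms
on the left is $O(\log(2+|k|))$, because the $k_n$ have bounded density. We may
therefore integrate term by term.

Since $h$ is even, the integral of the $n$-th term is half the sum of the
residues of $2kh(k)/(k^2-k_n^2)$ in $|\im k|<\beta$. It equals $h(k_n)$ if
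$\im k_n<\beta$, and zero otherwise. In the same way, $1/k$ contributes $h(0)/2$.
Moving the contour to $\rz$ shows that $(k-\ui\lambda_\alpha)^{-1}$ contributes
\[
 -\frac1{2\pi}\int_\rz\frac{\lambda_\alpha h(k)}{\lambda_\alpha^2+k^2}\,\ud k ,
\]
together with $h(\ui\lambda_\alpha)$ if $0<\lambda_\alpha<\beta$. Finally, an
integration by parts and \eqref{PL} show that $F'/F$ contributes
$\sum_pI_p^+(h)$. This proves \eqref{TF2}.

Now let $r<r_*$. By Lemma~\ref{lemdiv} there are a block and a point $w$
satisfying \eqref{div}, such that $\im w>r$ and $w$ lies above all active poles.
The function $h(k)=(k^2-w^2)^{-1}$ belongs to $H_r$. Closing the contour upwards
gives $I_p^+(h)=a_p'(w)/(2w\,m_p)$, which is not absolutely summable.
\end{proof}

For non-Robin conditions $\rho$ depends on $\im k$ only. Then $r_*$ is the unique
$r\ge0$ for which the matrix $(|S_{i\bar\jmath}|\,\ue^{-rl_j})$ has spectral
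radius one. The corresponding bound in \cite{BE09} is $\log(2E)/l_{\min}$.

\subsection{The trace of the heat kernel}

The Gaussians $h_t(k)=\ue^{-tk^2}$, $t>0$, belong to every $H_r$.

\begin{cor}\label{corheat}
For every self adjoint Laplacian on a compact metric graph and every $t>0$,
\[
 \Tr\ue^{t\Delta}=\frac{\cL}{\sqrt{4\pi t}}+\frac14\tr S_0
 +\frac12\sum_{\alpha=1}^d\ue^{\lambda_\alpha^2t}\erfc\bigl(-\lambda_\alpha\sqrt t\,\bigr)
 +\sum_{p\in\cP}I_p^+(h_t).
\]
The orbit sum converges absolutely. As $t\to0$ it is
$O(t^{-1/2}\ue^{-\ell^2/4t})$, where $\ell=\min_pl_p$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thmB}, using $\erfc(-x)=2-\erfc(x)$ and
\[
 \frac1\pi\int_\rz\frac{|\lambda|\,\ue^{-tk^2}}{\lambda^2+k^2}\,\ud k
 =\ue^{\lambda^2t}\erfc\bigl(|\lambda|\sqrt t\,\bigr).
\]
For small $t$ take $\beta=\ell/2t$. On $\rz+\ui\beta$ the estimate \eqref{PL}
gives $\sum_p|a_p|/m_p=O(\ue^{-\ell^2/2t})$, while the integral of $|h_t'|$ is
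$O(t^{-1/2}\ue^{\ell^2/4t})$.
\end{proof}

In particular, the full small time expansion, whose existence for all edge
lengths is known from \cite{BER15}, can be read off from the first three terms.

\subsection{Absolute convergence of the original orbit sum}

We return to the terms $I_p$ of \eqref{TF1}. Their absolute convergence can be
studied block by block, so we fix $C$ and put
\[
 \Sigma_n(h)=\sum_{p\in\cP_n(C)}|I_p(h)|,\qquad
 \gamma(t)=\max_{1\le j\le2Ed_+}\ \limsup_{n\to\infty}\Sigma_n(h_{jt})^{1/n}.
\]
The quantity $\gamma(t)$ is only used when $d_+>0$. The difference between $I_p$
and $I_p^+$ consists of the residues
\[
 J_p(h)=\frac1{m_p}\sum_{\xi\in\Pi_C}\res_\xi\,(a_p'h).
\]
The next result gives an obstruction to convergence. The mechanism is the
familiar pinching of a contour between two zeros of a denominator. We bring it
about by giving each transition its own complex weight.

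\begin{prop}\label{proppinch}
If $\Omega_C(\varrho)$ contains a point of $\Pi_C$, then $\gamma(t)>\varrho$ for
all $t>0$.
\end{prop}

\begin{proof}
Suppose that $\gamma(t)\le\varrho$. For a Gaussian $h$ we have
$I_p(h)=I_p^+(h)+J_p(h)$. By \eqref{PL} with $\beta$ arbitrarily large,
$\sum_{p\in\cP_n}|I_p^+(h)|$ decays faster than any exponential. Hence
\begin{equation}\label{Jrate}
 \limsup_{n\to\infty}\Bigl(\sum_{p\in\cP_n(C)}|J_p(h_t^j)|\Bigr)^{1/n}\le\varrho,
 \qquad1\le j\le2Ed_+ .
\end{equation}

Introduce a variable $z_{ij}$ for each transition in $C$. Let $z^p$ be the
product of these variables along $p$, and set
\[
 U^z=(z_{ij}U_{ij})_{i,j\in C},\qquad F_z(k)=\det(\eins-U^z(k)).
\]
Around each $\xi\in\Pi_C$ fix a small closed disc, so that the discs are disjoint
and contain no other point of $Z$. For small $z$ we have
$\log F_z=-\sum_pz^pa_p/m_p$ on their boundaries, where $p$ runs over the orbits
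in $C$. The function $(k-\xi)^{|C|}F_z(k)$ is holomorphic in the disc around
$\xi$, and by the argument principle it has $|C|$ zeros there. Let
$\zeta_1(z),\dots,\zeta_b(z)$ be the zeros in all the discs, so that
$b=|C|\,|\Pi_C|\le2Ed_+$. For entire $h$ and small $z$,
\[
 \sum_pz^pJ_p(h)=-\frac1{2\pi\ui}\oint\frac{F_z'}{F_z}\,h\,\ud k
 =|C|\sum_{\xi\in\Pi_C}h(\xi)-\sum_{i=1}^bh(\zeta_i(z)).
\]
By \eqref{Jrate}, the power sums $\sum_ih_t(\zeta_i(z))^j$, $j=1,\dots,b$, extend
holomorphically to the polydisc $\mathbb D=\{|z_{ij}|<1/\varrho\}$. By Newton's
identities,
\[
 \Phi(k,z)=\prod_{i=1}^b\bigl(h_t(k)-h_t(\zeta_i(z))\bigr)
\]
extends to $\kz\times\mathbb D$ as a monic polynomial in $h_t(k)$ with
coefficients holomorphic in $z$.

Let $V$ be the set of points of $(\kz\setminus Z)\times\mathbb D$ at which
$F_z(k)$ vanishes but its differential in $(k,z)$ does not. This is a complex
manifold. For $k$ in the connected set $\Omega_C(\varrho)\setminus Z$ define
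\[
 z_{ij}(k)=\frac{|U_{ij}(k)|}{\rho_C(k)\,U_{ij}(k)} .
\]
Then $|z_{ij}(k)|=1/\rho_C(k)$, so $z(k)\in\mathbb D$. Moreover,
$U^{z(k)}(k)=M_C(k)/\rho_C(k)$ has the simple eigenvalue one. So
$\tau\mapsto F_{\tau z(k)}(k)$ has a simple zero at $\tau=1$, and
$(k,z(k))\in V$. By continuity, all these points lie in one component $V_0$ of
$V$.

As $k$ approaches a pole $\xi\in\Pi_C\cap\Omega_C(\varrho)$, we have $z(k)\to0$.
For small $z$, every zero of $F_z$ near $\xi$ is one of the $\zeta_i(z)$. Thus
$\Phi$ vanishes on a non-empty open subset of $V_0$, and hence on all of $V_0$.
Now take $k=-\ui s$ with $s\to\infty$. Again $z(k)\to0$, but
$h_t(k)=\ue^{ts^2}\to\infty$. So $\Phi(k,z(k))\ne0$ for large $s$, a
contradiction.
\end{proof}

We can now state the criterion. The closed set
$Y_C=\{k;\ \im k\ge0,\ \rho_C(k)\ge1\}$ contains $\rz$. Let $X_C$ be the
component of $Y_C$ that contains $\rz$, and let $r_C=\sup\{\im k;\ k\in X_C\}$.

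\begin{theorem}\label{thmC}
Let $-\Delta$ be any self adjoint Laplacian on a compact metric graph, and let
$C$ be a block.
\begin{enumerate}
\item If $C$ is not branching, then $\sum_n\Sigma_n(h)<\infty$ for all
$h\in H_0$.
\item Let $X_C\cap\Pi_C=\emptyset$. If $r\ge r_C$, then $\Sigma_n(h)$ decays
exponentially for every $h\in H_r$. If $0\le r<r_C$, then
$\sum_n\Sigma_n(h)=\infty$ for some $h\in H_r$.
\item Let $X_C\cap\Pi_C\ne\emptyset$. Then $\gamma(t)\ge1$ for all $t>0$. If $C$
is branching and all edge lengths are strictly decreased, then for the new
lengths $\gamma(t)>1$ for all $t>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Here $\cP_n(C)$ has at most one element. So
$\Sigma_n(h)=(2\pi n)^{-1}|\int_\rz\tr U_C^n\,h'\,\ud k|$, and \eqref{HY}
applies to the eigenphases of $U_C$.

2. By Lemma~\ref{lemrho}, $Y_C$ has bounded height, and its points with
$|\re k|\ge R$ belong to $X_C$. Hence $Y_C\setminus X_C$ is bounded, and
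$X_C\cup\{\infty\}$ is a component of the compact space $Y_C\cup\{\infty\}$. In a
compact Hausdorff space every component has a basis of neighbourhoods that are
both open and closed. So for any $\beta>r_C$ there is a compact set
$Y_0\subset Y_C\setminus X_C$ that is open in $Y_C$ and contains both $\Pi_C$ and
$Y_C\cap\{\im k\ge\beta\}$. Choose $\chi_0\in C_0^\infty(\kz_+)$ equal to one
near $Y_0$ and to zero near $Y_C\setminus Y_0$.

Let $h\in H_r$ with $r\ge r_C$, and take $r_C<\beta<\beta'$ inside the strip of
$h$. Let $\chi_1$ be a smooth function on $\rz$ that equals one below $\beta$ and
zero above $\beta'$. Put $\chi(k)=\chi_1(\im k)(1-\chi_0(k))$. By Stokes'
theorem,
\[
 I_p(h)=-\frac1{\pi m_p}\int_{\kz_+}a_p\,h'\,\bar\partial\chi\ \ud A ,
\]
where $\ud A$ is the area element. The support of $\bar\partial\chi$ does not meet
$Y_C$. On its part with large $|\re k|$, \eqref{mono} gives
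$\rho_C\le\ue^{-(\beta-r_C)l_{\min}/2}$. So the supremum of $\rho_C$ over this
support is less than one, and \eqref{major} shows that $\Sigma_n(h)$ decays
exponentially.

Now let $r<r_C$. The connected set $X_C$ contains a point $k_1\notin Z$ with
$\im k_1>r$, and $\chi_0$ vanishes near $k_1$. The subharmonic function
$\log\rho_C$ is nowhere locally constant, so it has no local maximum at $k_1$.
Hence there are points with $\rho_C>1$ arbitrarily close to $k_1$. By
Lemma~\ref{lemdiv} we find $w$ outside the support of $\chi_0$ such that
$\im w>r$ and \eqref{div} holds. For $h(k)=(k^2-w^2)^{-1}\in H_r$, the residue
theorem and Stokes' theorem give
\[
 I_p(h)=\frac{a_p'(w)}{2w\,m_p}+J_p(h),\qquad
 |J_p(h)|\le\frac1{\pi m_p}\int_{\kz_+}|a_p\,h'\,\bar\partial\chi_0|\ \ud A .
\]
The $J_p(h)$ are absolutely summable, since $\rho_C<1$ on the compact support of
$\bar\partial\chi_0$. So the $I_p(h)$ are not.

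3. By \eqref{mono}, $X_C\subset\Omega_C(\varrho)$ for every $\varrho<1$. Thus
Proposition~\ref{proppinch} gives $\gamma(t)\ge1$.

Let $C$ be branching, and mark quantities that belong to the shorter lengths with
a tilde. For some $\varepsilon>0$ we have
\begin{equation}\label{gain}
 \log\tilde\rho_C(k)\ge\log\rho_C(k)+\varepsilon\im k,\qquad\im k\ge0 .
\end{equation}
Let $\xi\in X_C\cap\Pi_C$, and let $A$ be the component of $\{\tilde\rho_C>1\}$
that contains $\xi$. By Proposition~\ref{proppinch} it suffices to show that
$A=\tilde\Omega_C(1)$.

Suppose not. Then $A\subset\kz_+$ by Lemma~\ref{lemreal}. Since $X_C$ is
connected, $X_C\cap A$ has a limit point $k_0\in X_C\cap\partial A$. At this
point $\tilde\rho_C=1$, so $k_0$ is real by \eqref{gain}. By \eqref{cone} there is
$a\in(0,1)$ such that all $k\ne k_0$ near $k_0$ with $|\im k|\le a|k-k_0|$ belong
to $\tilde\Omega_C(1)$. Near $k_0$, the set $A$ therefore lies in the sector
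$\im k>a|k-k_0|$, whose opening is less than $\pi$.

For some $\sigma>1$, the harmonic function $u(k)=\re\,(-\ui(k-k_0))^\sigma$ is
comparable to $|k-k_0|^\sigma$ in this sector. Consider the intersection of $A$
with a small disc around $k_0$. There $\log\tilde\rho_C$ is subharmonic and
bounded, and it vanishes on $\partial A$. By the maximum principle it is at most
a constant multiple of $u$, and hence $O(|k-k_0|^\sigma)$. But on $X_C\cap A$ the
bound \eqref{gain} gives $\log\tilde\rho_C\ge\varepsilon a|k-k_0|$. This is a
contradiction as $k\to k_0$.
\end{proof}

To compare with \eqref{BE2}, let $d_{\max}$ be the largest number of transitions
in a row of $U$. For local boundary conditions it is at most the largest vertex
degree. The row sums of $M_C$ are at most $\sqrt{d_{\max}}\,\|U\|$. Hence, on the
line $\im k=\kappa\in(0,\lmp)$,
\begin{equation}\label{crude}
 \rho(k)\le\sqrt{d_{\max}}\ \frac{1+\kappa/\lmp}{1-\kappa/\lmp}\ \ue^{-\kappa l_{\min}} .
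\end{equation}
If the right-hand side is less than one, this line separates $X_C$ from $\Pi_C$,
and $r_C<\kappa$. So already this crude estimate replaces $2E$ in \eqref{BE2} by
$\sqrt{d_{\max}}$.

\begin{cor}\label{corscale}
Fix the boundary conditions and multiply all edge lengths by $s>0$. There is
$s_c\in[0,\infty)$ with the following properties.
\begin{enumerate}
\item For $s>s_c$, the sum $\sum_{p\in\cP}I_p(h)$ converges absolutely for all
$h\in H_r$ if and only if $r\ge r_C$ for every branching block $C$.
\item For $s<s_c$ and every $t>0$, one has $\sum_{p\in\cP}|I_p(h_{jt})|=\infty$
for some $j\in\{1,\dots,2Ed_+\}$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $s_c$ be the supremum of the $s$ for which $X_C\cap\Pi_C\neq\emptyset$ in
some branching block, and $s_c=0$ if there are none. It is finite by
\eqref{crude}. Now apply Theorem~\ref{thmC}.
\end{proof}

\begin{rem}\label{remring}
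The threshold can be explicit. Take a ring of $E\ge3$ edges of length $l$. At each
vertex impose continuity, and let the inward derivatives sum to $-2\lambda$ times
the value of the function, where $\lambda>0$. There is a single block, which is
branching, and $\Pi_C=\{\ui\lambda\}$. By scaling we may take $\lambda=1$. The
reflection and transmission amplitudes are $\ui/(k-\ui)$ and $k/(k-\ui)$, so
\[
 \rho(k)=\frac{1+|k|}{|k-\ui|}\,\ue^{-l\im k}.
\]
On the line $\im k=\kappa\in[0,1)$ we have $|k-\ui|^2=|k|^2+1-2\kappa$, and
$\rho$ is largest where $|k|=\max\{1-2\kappa,\kappa\}$. The square of the maximum
of $(1+|k|)/|k-\ui|$ is $(2-2\kappa)/(1-2\kappa)$ for $\kappa\le\frac13$, and
$(1+\kappa)^2/(1-\kappa)^2$ for $\kappa\ge\frac13$. The maximisers with
$\re k\ge0$ form a path from $1$ to $\ui$. So either $\rho\ge1$ along this path,
or $\rho<1$ on some horizontal line below the pole. The critical length is
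therefore given by
\[
 \lambda\,l_c=\min_{0<\kappa\le1/3}\frac1{2\kappa}\log\frac{2-2\kappa}{1-2\kappa}
 \approx2.077 ,
\]
for every $E$. In contrast, \eqref{BE2} requires at least
$\lambda l>2+\log(2E)$. The minimised expression exceeds $2\kappa^{-1}\arth\kappa$
or equals it, so $\lambda l_c>2$. Thus \eqref{BE1} does not imply absolute
convergence, even for Gaussians.
\end{rem}

\section{Conclusions}\label{sec6}

The two length conditions of \cite{BE09} play different roles. Condition
\eqref{BE1} is not needed for the trace formula. When it fails, the eigenphases
may decrease, but by Lemma~\ref{lempos} this affects the count of eigenvalues
only at $k=0$, where it produces the integer $d_+-n_-$. Condition \eqref{BE2}, on
the other hand, reflects a real obstruction. When the region $\rho_C>1$ of a
branching block joins the real axis to a pole, the orbit terms integrated along
the real axis are not absolutely summable. Integrating above the poles removes
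the obstruction for every graph and brings the negative eigenvalues into the
formula. In both settings the admissible strip is determined exactly by the
functions $\rho_C$.

Two points about the original orbit sum remain open. At the single value $s=s_c$
in Corollary~\ref{corscale} we have not decided absolute convergence. Below this
value we have shown that the heat series fails to converge absolutely at one of
the times $t,2t,\dots,2Ed_+t$ for every $t>0$, but not that it fails at every
time. Neither point affects Theorems~\ref{thmA} and~\ref{thmB} or
Corollary~\ref{corheat}, which hold for all self adjoint boundary conditions and
all edge lengths.

{\small
\begin{thebibliography}{FKW07}

\bibitem[BE09]{BE09} J.~Bolte and S.~Endres, \emph{The trace formula for quantum
graphs with general self adjoint boundary conditions}, Ann. Henri Poincar\'e
\textbf{10} (2009), 189--223; arXiv:0805.3111.

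\bibitem[BER15]{BER15} J.~Bolte, S.~Egger and R.~Rueckriemen, \emph{Heat-kernel
and resolvent asymptotics for Schr\"odinger operators on metric graphs}, Appl.
Math. Res. Express (2015), 129--165; arXiv:1406.1045.

\bibitem[BES15]{BES15} J.~Bolte, S.~Egger and F.~Steiner, \emph{Zero modes of
quantum graph Laplacians and an index theorem}, Ann. Henri Poincar\'e
\textbf{16} (2015), 1155--1189; arXiv:1311.5485.

\bibitem[BG26]{BG26} G.~Berkolaiko and S.~Gnutzmann, \emph{Quantum graph models
of quantum chaos: an introduction and some recent applications},
arXiv:2604.12690.

\bibitem[BL10]{BL10} J.~Behrndt and A.~Luger, \emph{On the number of negative
eigenvalues of the Laplacian on a metric graph}, J. Phys. A \textbf{43} (2010),
474006.

\bibitem[FKW07]{FKW07} S.~A. Fulling, P.~Kuchment and J.~H. Wilson, \emph{Index
theorems for quantum graphs}, J. Phys. A \textbf{40} (2007), 14165--14180.

\bibitem[Kat76]{Kat76} T.~Kato, \emph{Perturbation Theory for Linear Operators},
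2nd ed., Springer, 1976.

\bibitem[KPS07]{KPS07} V.~Kostrykin, J.~Potthoff and R.~Schrader, \emph{Heat
kernels on metric graphs and a trace formula}, Contemp. Math. \textbf{447}
(2007), 175--198.

\bibitem[KS99]{KS99} T.~Kottos and U.~Smilansky, \emph{Periodic orbit theory and
spectral statistics for quantum graphs}, Ann. Phys. \textbf{274} (1999), 76--124.

\bibitem[KS06]{KS06} V.~Kostrykin and R.~Schrader, \emph{Laplacians on metric
graphs: eigenvalues, resolvents and semigroups}, Contemp. Math. \textbf{415}
(2006), 201--225.

\bibitem[Kuc04]{Kuc04} P.~Kuchment, \emph{Quantum graphs I. Some basic
structures}, Waves Random Media \textbf{14} (2004), S107--S128.

\bibitem[Kur24]{Kur24} P.~Kurasov, \emph{Spectral Geometry of Graphs}, Oper.
Theory Adv. Appl. \textbf{293}, Birkh\"auser, 2024.

\bibitem[Rot83]{Rot83} J.-P. Roth, \emph{Spectre du laplacien sur un graphe},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{296} (1983), 793--795.

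\bibitem[RS12]{RS12} R.~Rueckriemen and U.~Smilansky, \emph{Trace formulae for
quantum graphs with edge potentials}, J. Phys. A \textbf{45} (2012), 475205.

\bibitem[Smi60]{Smi60} F.~T. Smith, \emph{Lifetime matrix in collision theory},
Phys. Rev. \textbf{118} (1960), 349--356.

\bibitem[Ves68]{Ves68} E.~Vesentini, \emph{On the subharmonicity of the spectral
radius}, Boll. Un. Mat. Ital. (4) \textbf{1} (1968), 427--429.

\bibitem[Win08]{Win08} B.~Winn, \emph{A conditionally convergent trace formula
for quantum graphs}, in: Analysis on Graphs and its Applications, Proc. Sympos.
Pure Math. \textbf{77}, Amer. Math. Soc., 2008.

\end{thebibliography}}

\end{document}
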